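\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}

\title[The Calabi-Yau property for quantum permutation algebras]{An elementary proof of the Calabi-Yau property for quantum permutation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon, Franz and Gerhold proved that for $n\geq 4$ the quantum permutation algebra $A_s(n)$ is Calabi-Yau of dimension $3$, and determined its Hochschild cohomology with trivial coefficients. We give a short, self-contained proof. Both facts are read off from an explicit self-dual resolution of the counit, whose middle map is $u-1$, with $u$ the matrix of generators. Exactness is checked by linear algebra, starting from the defining relations.
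\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 1$, the quantum permutation algebra $A_s(n)$ is generated by the entries of an $n\times n$ matrix $u=(u_{ij})$, the only relations being that each row and each column is a decomposition of $1$ into orthogonal idempotents:
\begin{equation}\label{eq:rel}
u_{ij}u_{ik}=\delta_{jk}u_{ij},\qquad u_{ji}u_{ki}=\delta_{jk}u_{ji},\qquad \sum_j u_{ij}=\sum_j u_{ji}=1.
\end{equation}
Wang \cite{wan98} introduced it as the coordinate algebra of the quantum permutation group $S_n^+$. Its coproduct, counit and antipode send $u_{ij}$ to $\sum_k u_{ik}\otimes u_{kj}$, to $\delta_{ij}$ and to $u_{ji}$ respectively.

For $n\geq 4$, Banica \cite{ba99} found the fusion rules of $S_n^+$, Bichon \cite{bic} showed that $A_s(n)$ has cohomological dimension $3$, and Schmitz and Wack \cite{sw} gave a finite Gr\"obner basis for the relations. Our subject is the following theorem of Bichon, Franz and Gerhold \cite[Theorem 1.1]{bfg}, in which $H^*(-,\C)$ is Hochschild cohomology with trivial coefficients.

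\begin{theorem}\label{thm:main}
For every $n\geq 4$, the algebra $A_s(n)$ is Calabi-Yau of dimension $3$, and
$$H^p(A_s(n),\C)\simeq\begin{cases}\C & \text{for $p\in\{0,3\}$,}\\ 0&\text{for all other $p$.}\end{cases}$$
\end{theorem}

The only earlier proof known to us is that of \cite{bfg}. It starts from the twisted Calabi-Yau property of $\mathcal O({\rm SL}_q(2))$ \cite{bz} and descends to $\mathcal O({\rm PSL}_q(2))$ by a theorem on Hopf subalgebras. It then reaches $A_s(n)$ through a monoidal equivalence \cite{mro}, Yetter-Drinfeld resolutions \cite{bic13,bic} and a transfer theorem \cite{wyz}, and removes the twist by a computation of bialgebra cohomology. That route also yields the twisted Calabi-Yau property for the quantum symmetry algebras of other measured algebras, which we do not treat.

We use none of these results, and no comodule theory. Put $A=A_s(n)$, let $e$ be the column with entries $e_i=1-u_{ii}$, and let $Q=e_1A\oplus\cdots\oplus e_nA$. We show that
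\begin{equation}\label{eq:res}
0\longrightarrow A\xrightarrow{\ e\ }Q\xrightarrow{\ u-1\ }Q\xrightarrow{\ e^t\ }A\xrightarrow{\ \varepsilon\ }\C\longrightarrow 0
\end{equation}
is a projective resolution of the trivial module. The theorem follows at once, because the antipode identifies this resolution with its dual and $\Hom_A(Q,\C)=0$. The right half of \eqref{eq:res} is exact for formal reasons. For the left half we have to solve the equation $uy=y$ in $A^n$, and we do so by comparing leading terms.

We have not found \eqref{eq:res} in the literature, but it has close relatives. Its model is the self-dual resolution of length $3$ of Collins, H\"artel and Thom \cite{cht} for the free orthogonal quantum group, where the hard step relies on Gr\"obner bases. Versions of that resolution for bilinear forms and for the Temperley-Lieb-Jones tube algebra are in \cite{bic13} and \cite{krvv}. Studying cocycles on a free quantum group through word length is an idea of Vergnioux \cite{ver}. Our description of leading terms (Proposition \ref{prop:lead}) is a concrete counterpart of the Peter-Weyl decomposition that comes from \cite{ba99}. We prove it directly, using the reflection construction of Bernstein, Gelfand and Ponomarev \cite{bgp} in the Hilbert space form of Kruglyak, Rabanovich and Samoilenko \cite{krs}. Creation operators similar to ours appear in \cite{hn}.

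It is also shown in \cite{bfg} that $H^2(-,\C)$ vanishes for a family of quotients of $A_s(n)$, which includes the quantum symmetry algebras of finite graphs. We recover this in a few lines from the right half of \eqref{eq:res}.

Section 2 fixes the terminology. The equation $uy=y$ is solved in Section 3. In Section 4 we prove that \eqref{eq:res} is exact and deduce Theorem \ref{thm:main}. Section 5 deals with the quotients.

\section{Preliminaries}

\subsection{Notations and conventions}
The base field is $\C$; for other fields of characteristic zero, see Remark \ref{rem:field}. Throughout, $A=A_s(n)$, $A^+=\Ker(\varepsilon)$, and the indices $i,j,k$ run over $\{1,\ldots,n\}$. We write $\C_\varepsilon$ and ${}_\varepsilon\C$ for the trivial right and left modules, and $\Hom_A$ and $\Ext_A$ refer to right modules. Elements of the right module $A^n$ are columns, on which matrices act from the left.

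By \eqref{eq:rel} we have $u^tu=1$. The antipode $S$ is an involutive anti-automorphism of $A$ with $\varepsilon S=\varepsilon$. The coproduct will not be needed.

\subsection{Hochschild cohomology and the Calabi-Yau property}
The Hochschild complex of $A$ with trivial coefficients is $\Hom_A(-,\C_\varepsilon)$ applied to the bar resolution of $\C_\varepsilon$. Hence
$$H^*(A,\C)\simeq\Ext^*_A(\C_\varepsilon,\C_\varepsilon).$$
We take the definition of the Calabi-Yau property from \cite[Definition 2.1]{bfg}. Since $S^2={\rm id}$, it agrees for $A$ with the bimodule definition of \cite{gin}; see \cite{bz,wyz}.

\begin{definition}
The Hopf algebra $A$ is \textsl{Calabi-Yau of dimension $d$} if
\begin{enumerate}
\item $\C_\varepsilon$ has a resolution of finite length by finitely generated projective modules;
\item $\Ext^p_A(\C_\varepsilon,A)=0$ for $p\neq d$, and $\Ext^d_A(\C_\varepsilon,A)\simeq{}_\varepsilon\C$ as left modules.
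\end{enumerate}
\end{definition}

\section{Fixed vectors of the fundamental matrix}

In this section $n\geq 4$. Every column of the form $y_j=a+u_{jj}z_j$, with $a,z_1,\ldots,z_n\in A$, satisfies $uy=y$, because $\sum_ju_{ij}=1$ and $u_{ij}u_{jj}=\delta_{ij}u_{ii}$. Our goal is the converse.

\begin{theorem}\label{thm:fixed}
Let $n\geq 4$.
\begin{enumerate}
\item If $a\in A$ satisfies $u_{jj}a=a$ for all $j$, then $a=0$.
\item If $y\in A^n$ satisfies $uy=y$, then there are $a,z_1,\ldots,z_n\in A$ with $y_j=a+u_{jj}z_j$ for all $j$.
\end{enumerate}
\end{theorem}

We first study a graded algebra $B$, then show that leading terms in $A$ behave like elements of $B\otimes B$, and finally prove the theorem by induction on the degree.

\subsection{An auxiliary graded algebra}
Let $T=\C\langle x_1,\ldots,x_n\rangle$, graded by word length, and put
$$B=T/I=\bigoplus_{m\geq0}B_m,\qquad I=(x_1^2,\ \ldots,\ x_n^2,\ x_1+\cdots+x_n).$$
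We set $B_{-1}=0$, and also write $x_j$ for left multiplication by $x_j$ on $B$.

\begin{lemma}\label{lem:syz}
If $b_1,\ldots,b_n\in B_m$ and $\sum_jx_jb_j=0$, then there is $b\in B_m$ such that $b_j-b\in x_jB_{m-1}$ for all $j$.
\end{lemma}

\begin{proof}
Lift each $b_j$ to $\tilde b_j\in T_m$. As $I=\sum_jx_jI+\sum_jx_j^2T+(\sum_jx_j)T$, we can write
$$\sum_jx_j\tilde b_j=\sum_jx_j(r_j+x_jc_j+c),\qquad r_j\in I_m,\quad c_j\in T_{m-1},\quad c\in T_m.$$
Since $T$ is free, $\tilde b_j=r_j+x_jc_j+c$. Take for $b$ the class of $c$.
\end{proof}

Define real numbers $\lambda_m$ by
\begin{equation}\label{eq:lambda}
\lambda_0=0,\qquad \frac1{n-\lambda_m}+\frac1{\lambda_{m+1}}=1.
\end{equation}
If $\lambda_m<2$, then $n-\lambda_m>2$, so that $1<\lambda_{m+1}<2$. Thus the sequence is well defined and
\begin{equation}\label{eq:bound}
0\leq\lambda_m<2\leq n/2\qquad\text{for all $m$.}
\end{equation}
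This is the only place where $n\geq4$ enters. The next proof is the reflection construction of \cite{bgp,krs}.

\begin{lemma}\label{lem:inner}
There are inner products on the spaces $B_m$ with the following property. If $p_j$ is the orthogonal projection of $B_m$ onto $x_jB_{m-1}$ and $q_j=1-p_j$, then on $B_m$
$$x_jx_j^*=p_j,\qquad x_j^*x_j=q_j,\qquad \sum_jp_j=\lambda_m.$$
\end{lemma}

\begin{proof}
On $B_0=\C$ we take the usual inner product; there $x_j^*=0$ and $p_j=0$. Suppose that $B_m$ has an inner product for which $\sum_jp_j=\lambda_m$. Form the Hilbert space direct sum $K=\bigoplus_jq_jB_m$ and the maps
$$B_m\xrightarrow{\ \iota\ }K\xrightarrow{\ \pi\ }B_{m+1},\qquad \iota(b)=(q_jb)_j,\qquad \pi\big((b_j)_j\big)=\sum_jx_jb_j.$$
Since $x_j^2=0$, we have $x_jq_j=x_j$. Hence $\pi$ is onto and $\pi\iota=\sum_jx_j=0$, and Lemma \ref{lem:syz} gives $\Ker(\pi)=\iota(B_m)$. Moreover $\iota^*((b_j)_j)=\sum_jb_j$, so $\iota^*\iota=n-\lambda_m$. The orthogonal projection onto $\Ker(\pi)$ is therefore $\iota\iota^*/(n-\lambda_m)$.

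Give $B_{m+1}$ the inner product for which $\lambda_{m+1}^{-1/2}\pi$ is unitary from $\Ker(\pi)^\perp$ to $B_{m+1}$. Then $\pi\pi^*=\lambda_{m+1}$ and
$$\|\pi\xi\|^2=\lambda_{m+1}\Big(\|\xi\|^2-\frac{\|\iota^*\xi\|^2}{n-\lambda_m}\Big),\qquad\xi\in K.$$
If $\xi$ has the entry $b\in q_jB_m$ in position $j$ and zeros elsewhere, this reads $\|x_jb\|=\|b\|$, by \eqref{eq:lambda}. So $x_j$ is isometric on $q_jB_m$ and zero on $p_jB_m$. That is, $x_j^*x_j=q_j$ on $B_m$ and $x_jx_j^*=p_j$ on $B_{m+1}$. Finally, on $B_{m+1}$ we have $\sum_jp_j=\sum_jx_jx_j^*=\pi\pi^*=\lambda_{m+1}$, and the induction continues.
\end{proof}

We fix these inner products and put $M_m=B_m\otimes B_m$.

\begin{lemma}\label{lem:cancel}
If $\xi\in M_m$ and $(x_j\otimes x_j)\xi=0$ for all $j$, then $\xi=0$.
\end{lemma}

\begin{proof}
The vector $\xi$ is killed by
$$\sum_j(x_j\otimes x_j)^*(x_j\otimes x_j)=\sum_j(1-p_j)\otimes(1-p_j)=(n-2\lambda_m)+\sum_jp_j\otimes p_j,$$
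which is positive definite by \eqref{eq:bound}.
\end{proof}

\subsection{Leading terms}
Let $F_m\subset A$ be the span of the products of at most $m$ generators $u_{ij}$, and let $F_{-1}=0$.

\begin{proposition}\label{prop:lead}
There are surjective linear maps $\sigma_m\colon F_m\to M_m$, $m\geq0$, such that
$$\Ker(\sigma_m)=F_{m-1},\qquad \sigma_{m+1}(u_{ij}a)=(x_i\otimes x_j)\,\sigma_m(a)\quad\text{for $a\in F_m$.}$$
\end{proposition}

\begin{proof}
As is usual for normal form results, we let $A$ act on the expected answer, here the orthogonal direct sum $M=\bigoplus_mM_m$. Put $s_m=(n-\lambda_m)^{-1/2}$ and $t_m=\lambda_{m+1}^{-1/2}$, so that $s_m^2+t_m^2=1$. Define $V_{ij}\colon M\to M$ by
$$V_{ij}=s_m\,q_i\otimes q_j+t_m\,x_i\otimes x_j\qquad\text{on $M_m$.}$$
Its adjoint is $s_m\,q_i\otimes q_j+t_{m-1}\,x_i^*\otimes x_j^*$ on $M_m$; terms containing $t_{m-1}$ are omitted when $m=0$. From $q_ix_i=0$ and $x_iq_i=x_i$ we get $V_{ij}^*V_{ij}=q_i\otimes q_j$ and $V_{ij}(q_i\otimes q_j)=V_{ij}$. Hence $U_{ij}=V_{ij}V_{ij}^*$ is a self-adjoint idempotent. On $M_m$ it is given by
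\begin{equation}\label{eq:U}
U_{ij}=s_mt_m\,x_i\otimes x_j+s_m^2\,q_i\otimes q_j+t_{m-1}^2\,p_i\otimes p_j+s_{m-1}t_{m-1}\,x_i^*\otimes x_j^*.
\end{equation}
Sum over $j$. The outer terms disappear because $\sum_jx_j=0$, and by Lemma \ref{lem:inner} the inner terms give $q_i\otimes1+p_i\otimes1=1$. Thus $\sum_jU_{ij}=1$, and symmetrically $\sum_iU_{ij}=1$. Self-adjoint idempotents with sum $1$ are mutually orthogonal, so the $U_{ij}$ satisfy \eqref{eq:rel} and make $M$ a left $A$-module.

For $a\in F_m$, let $\sigma_m(a)$ be the component of $a\cdot(1\otimes1)$ in $M_m$, divided by $\prod_{l<m}s_lt_l$. Only the first term of \eqref{eq:U} raises the degree, and it does so by one. Hence $\sigma_m(F_{m-1})=0$ and $\sigma_{m+1}(u_{ij}a)=(x_i\otimes x_j)\sigma_m(a)$. In particular $\sigma_m$ induces a map $F_m/F_{m-1}\to M_m$ with
$$u_{i_1j_1}\cdots u_{i_mj_m}+F_{m-1}\ \longmapsto\ x_{i_1}\cdots x_{i_m}\otimes x_{j_1}\cdots x_{j_m}.$$
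Read backwards, this formula defines a linear map $T_m\otimes T_m\to F_m/F_{m-1}$. It vanishes on $I_m\otimes T_m$, because $u_{ij}u_{ik}\in F_1$ and $\sum_iu_{ij}\in F_0$, and symmetrically on $T_m\otimes I_m$. It therefore descends to $M_m$, where it is inverse to the map induced by $\sigma_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}
(1) If $a\in F_m$, then $(x_j\otimes x_j)\sigma_m(a)=\sigma_{m+1}(u_{jj}a)=\sigma_{m+1}(a)=0$ for all $j$. By Lemma \ref{lem:cancel}, $a\in F_{m-1}$. Repeating the argument gives $a=0$.

(2) We argue by induction on an integer $m$ such that all $y_j$ lie in $F_m$, the case $m=-1$ being trivial. Put $\eta_j=\sigma_m(y_j)$. Applying $\sigma_{m+1}$ to $\sum_ju_{ij}y_j=y_i$ gives
$$(x_i\otimes1)\sum_j(1\otimes x_j)\eta_j=0\qquad\text{for all $i$.}$$
Since $\sum_ix_i^*x_i=n-\lambda_m\neq0$ on $B_m$, it follows that $\sum_j(1\otimes x_j)\eta_j=0$. Lemma \ref{lem:syz}, applied in the second tensor factor, provides $\xi\in M_m$ with
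$$\eta_j-\xi\in B_m\otimes x_jB_{m-1}\qquad\text{for all $j$.}$$
We also have $u^ty=u^tuy=y$. The same argument with the two factors exchanged provides $\xi'\in M_m$ with
$$\eta_j-\xi'\in x_jB_{m-1}\otimes B_m\qquad\text{for all $j$.}$$
As $x_j^2=0$, the operator $x_j\otimes x_j$ kills both differences, hence kills $\xi-\xi'$. So $\xi=\xi'$ by Lemma \ref{lem:cancel}, and therefore
$$\eta_j-\xi\in(B_m\otimes x_jB_{m-1})\cap(x_jB_{m-1}\otimes B_m)=(x_j\otimes x_j)M_{m-1}.$$
By Proposition \ref{prop:lead} there are $a\in F_m$ and $z_j\in F_{m-1}$ such that $\sigma_m(a+u_{jj}z_j)=\eta_j$ for all $j$. The column $(y_j-a-u_{jj}z_j)_j$ is again fixed by $u$ and has its entries in $F_{m-1}$, so the induction hypothesis applies to it. \qed

\section{A resolution of the counit}

Let $n\geq 1$. Recall that $e$ is the column with entries $e_i=1-u_{ii}$, and let $E$ be the diagonal matrix with the same entries. Since $E^2=E$, the module $Q=EA^n$ is finitely generated and projective. The relations \eqref{eq:rel} give
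\begin{equation}\label{eq:E}
e_i(u_{ij}-\delta_{ij})=u_{ij}-\delta_{ij}=(u_{ij}-\delta_{ij})e_j.
\end{equation}
So $u-1$ maps $Q$ to $Q$. As the rows and columns of $u-1$ sum to zero, \eqref{eq:E} also gives $(u-1)e=0$ and $e^t(u-1)=0$. Finally $\varepsilon(e_i)=0$, so \eqref{eq:res} is a complex of right $A$-modules.

\begin{theorem}\label{thm:res}
For $n\geq4$, the complex \eqref{eq:res} is exact.
\end{theorem}

We begin with the right half, which is an instance of Fox's free differential calculus \cite{fox}.

\begin{lemma}\label{lem:fox}
For every $n\geq1$, the sequence $Q\xrightarrow{u-1}Q\xrightarrow{e^t}A\xrightarrow{\varepsilon}\C_\varepsilon\to0$ is exact.
\end{lemma}

\begin{proof}
The elements $u_{ij}-\delta_{ij}$ generate $A^+$ as a right ideal, so \eqref{eq:E} gives $A^+=\sum_ie_iA=e^tQ$.

Let $v_1,\ldots,v_n$ be the columns of $E$. They generate $Q$, and $e^tv_i=e_i$. Put $N=Q/(u-1)Q$, and denote classes in $N$ by a bar. It suffices to find an $A$-linear map $f\colon A^+\to N$ with $f(e_i)=\bar v_i$ for all $i$, for then $f(e^tv)=\bar v$ for all $v\in Q$.

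By \eqref{eq:E}, $(u-1)v_j$ is the $j$-th column of $u-1$. For $i\neq j$ this gives $(u-1)v_ju_{ij}=v_iu_{ij}-v_ju_{ij}$. Hence, for all $i$ and $j$, we may put
$$w_{ij}=\bar v_i(u_{ij}-\delta_{ij})=\bar v_j(u_{ij}-\delta_{ij})\in N.$$
Consider the operators on $\C\oplus N$ given by
$$(\alpha,w)\cdot u_{ij}=(\delta_{ij}\alpha,\ wu_{ij}+\alpha w_{ij}).$$
Those in row $i$ are obtained from the action on the direct sum $\C_\varepsilon\oplus N$ by conjugating with $(\alpha,w)\mapsto(\alpha,w+\alpha\bar v_i)$. The same holds for those in column $j$, with $\bar v_j$ in place of $\bar v_i$. Each relation in \eqref{eq:rel} involves a single row or a single column, so these operators define a right $A$-module. It has $N$ as a submodule, with quotient $\C_\varepsilon$. Thus $a\mapsto(1,0)\cdot a$ restricts to an $A$-linear map $f\colon A^+\to N$, and $f(e_i)=-w_{ii}=\bar v_ie_i=\bar v_i$.
\end{proof}

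\begin{proof}[Proof of Theorem \ref{thm:res}]
The map $a\mapsto ea$ is injective by Theorem \ref{thm:fixed}(1). If $y\in Q$ and $(u-1)y=0$, then $y_j=a+u_{jj}z_j$ by Theorem \ref{thm:fixed}(2), so $y_j=e_jy_j=e_ja$, that is, $y=ea$. Lemma \ref{lem:fox} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:res}, \eqref{eq:res} is a finite resolution of $\C_\varepsilon$ by finitely generated projective modules. Identify $\Hom_A(Q,A)$ with the left module $Q'$ of rows $r=(r_1,\ldots,r_n)$ with $r_i\in Ae_i$. Then $\Ext^*_A(\C_\varepsilon,A)$ is the cohomology of the complex of left modules
$$0\longrightarrow A\xrightarrow{\ \cdot\, e^t\ }Q'\xrightarrow{\ \cdot\,(u-1)\ }Q'\xrightarrow{\ \cdot\, e\ }A\longrightarrow0,$$
placed in degrees $0$ to $3$. As $S(e_i)=e_i$ and $S(u_{ij})=u_{ji}$, applying $S$ to each entry and transposing gives a linear bijection $\Theta\colon Q'\to Q$ with
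$$\Theta(ae^t)=eS(a),\qquad\Theta(ru)=u\,\Theta(r),\qquad S(re)=e^t\Theta(r).$$
As a complex of vector spaces, the complex above is therefore isomorphic to \eqref{eq:res} with the term $\C$ removed. Hence $\Ext^p_A(\C_\varepsilon,A)=0$ for $p\neq3$, and as left modules
$$\Ext^3_A(\C_\varepsilon,A)=A\big/\textstyle\sum_iAe_i=A/S(A^+)=A/A^+={}_\varepsilon\C.$$
So $A$ is Calabi-Yau of dimension $3$.

Since $e_i^2=e_i$ and $\varepsilon(e_i)=0$, we have $\Hom_A(Q,\C_\varepsilon)=0$. Thus $H^*(A,\C)$ is the cohomology of the complex $\C\to0\to0\to\C$, as claimed.
\end{proof}

\begin{rem}\label{rem:field}
The algebra $A$ and the complex \eqref{eq:res} are defined over $\mathbb Q$, and exactness is both preserved and detected by extension of the base field. So Theorem \ref{thm:res} holds over every field of characteristic zero, and Theorem \ref{thm:main} follows from it as above.
\end{rem}

\section{Second cohomology of the quotients}

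For $d\in M_n(\C)$, let $J\subset A^+$ be the ideal of $A$ generated by the entries $X_{ij}$ of $du-ud$, and put $A_s(n,d)=A/J$. The following result is from \cite[Section 5]{bfg}.

\begin{theorem}
For all $n\geq1$ and $d\in M_n(\C)$, the space $H^2(A_s(n,d),\C)$ is zero.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:fox}, $\C_\varepsilon$ has a projective resolution over $A$ with $Q$ in degree $2$. As $\Hom_A(Q,\C_\varepsilon)=0$, we get $H^2(A,\C)=0$. Given a $2$-cocycle $c$ on $A/J$, there is thus a linear map $\psi\colon A\to\C$ such that
$$c\big((a+J)\otimes(b+J)\big)=\varepsilon(a)\psi(b)-\psi(ab)+\psi(a)\varepsilon(b),\qquad a,b\in A.$$
Taking one argument in $J$ shows that $\psi(arb)=\varepsilon(a)\psi(r)\varepsilon(b)$ for $r\in J$ and $a,b\in A$. Now \eqref{eq:rel} gives
$$u_{ii}X_{ij}u_{jj}=d_{ij}u_{ii}u_{jj}-d_{ij}u_{ii}u_{jj}=0,$$
so $\psi(X_{ij})=0$ and hence $\psi(J)=0$. Therefore $\psi$ descends to $A/J$, and $c$ is its coboundary.
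\end{proof}

\end{document}
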